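\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Unif}{Unif}

\title{Fair Division of Lotteries with Arbitrary Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of items whose random utilities are revealed only after the allocation is fixed. Igarashi and Oh proved that, for utilities from a convolution-power family, ex-ante envy-free allocations maximize the probability of ex-post envy-freeness if there are two agents or the generator is non-atomic or log-concave. We show that no such assumption is needed once there are enough items: for every generator with finite positive mean and every number of agents, the ex-ante envy-free allocations, when they exist, are then exactly the maximizers. The threshold necessarily depends on both the generator and the number of agents. With no threshold, we extend optimality from log-concave generators to bi-log-concave generators on any arithmetic progression. This covers all two-valued lotteries, whereas optimality can fail for three-valued and for unimodal ones. Outside convolution-power families, we determine the exact approximation ratio of ex-ante envy-free allocations under common non-atomic log-concave or symmetric distributions, for every number of agents.
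\end{abstract}

\section{Introduction}

Fair division asks how to distribute resources so that no participant has reason to complain. Its best-known criterion is \emph{envy-freeness} (EF), under which nobody prefers another agent's share to her own. Often, however, the resources must be handed out before anyone knows what they are worth. Farmland is divided before the harvest, and sales territories are assigned before any orders arrive.

\citet{IO} model such items as lotteries. An allocation can then be judged \emph{ex ante}, by expected utilities, or \emph{ex post}, by the probability that it is EF after the utilities are realized. Their main result concerns items whose utilities are sums of independent draws from one distribution, the \emph{generator}. It says that an ex-ante EF allocation maximizes the ex-post EF probability if there are two agents, or if the generator is non-atomic or log-concave. They also give a generator for which the conclusion fails with three agents. This leads to the question we address: ``How much does the agreement between ex-ante and ex-post fairness depend on the shape of the lotteries?''

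\paragraph{Our Contributions}
The known conditions leave out some very simple lotteries.

\begin{example}
Three or more farmers divide plots of equal quality. Independently for each farmer, a plot yields $2$ tons of her crop in a bad season and $5$ tons in a good one. This distribution has atoms, and no change of units makes it log-concave. Our results show that an equal split is nevertheless the most likely to be EF.

Suppose instead that a plot yields $0$, $2$, or $7$ tons. For suitable probabilities and many farmers, giving everyone three plots is now far from optimal. Yet for any fixed probabilities and any fixed number of farmers, the equal split is optimal once there are enough plots.
\end{example}

Let $n$ denote the number of agents. We prove the following.
\begin{itemize}
\item In Section~\ref{sec:every}, we show that for \emph{every} generator and every $n$, ex-ante EF allocations maximize the ex-post EF probability in all instances with sufficiently many items (Theorem~\ref{thm:every}). We use only the finiteness of the mean, which is needed to define ex-ante fairness. We also show that the threshold can be made independent neither of the generator nor of $n$. Below the threshold, ex-ante EF allocations can lose a factor $n^{(1-o(1))n}$, and this exponent is the worst possible.

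\item In Section~\ref{sec:bilog}, we prove optimality for any number of items when the generator is bi-log-concave on an arithmetic progression (Theorem~\ref{thm:bilog}). This class contains all discrete log-concave distributions, all two-valued distributions, and some bimodal ones. In contrast, unimodality does not suffice.

\item In Section~\ref{sec:approx}, we drop the common generator. For non-atomic log-concave ($\beta=1/e$) or symmetric ($\beta=1/2$) items, we improve the approximation ratio $n^n(\beta(1-\beta))^{\binom n2}$ of \citet{IO} to $n^n(1-\beta)^{n-1}\beta^{\binom n2}$, which is tight for every $n$.
\end{itemize}

\paragraph{Related Work}
The closest work is that of \citet{IO}, and we build on several of its ideas. For non-atomic generators, they observe that bundle values never tie and apply the AM--GM inequality. For two agents, they control ties through characteristic functions. Our Theorem~\ref{thm:every} also starts from AM--GM, but with more agents an unequal split can make ties more likely, and the main work is to bound this effect. Theorem~\ref{thm:bilog} follows their scheme of balancing two bundles at a time, with a more general transfer inequality and a rounding step.

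Fair division under risk was studied earlier by \citet{LBL}. The probability of EF has been used as an objective in rent division \citep{PPZ} and in house allocation \citep{Aziz}. Many-item limits are familiar from asymptotic fair division \citep{DGKPS}, where the allocation is chosen after the utilities are drawn. Here it is chosen beforehand, and our conclusion is exact optimality.

On the probabilistic side, \citet{ESS} study ties for first place among many i.i.d.\ variables. We instead fix the number of variables and vary their distributions. Bi-log-concavity was introduced for continuous distributions by \citet{DKW}, and we use its analogue on the integers.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\ldots,t\}$ and $z_+=\max(z,0)$, and $\delta_x$ is the point mass at $x$. For an event $E$, let $\Exp[X;E]=\Exp[X\mathbf 1_E]$. The distribution of a sum of $k$ independent draws from $\mu$ is $\mu^{*k}$, with $\mu^{*0}=\delta_0$. A random variable $X$ is \emph{symmetric} if $X-\Exp X$ and $\Exp X-X$ have the same distribution.

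A function $f:\ZZ\to\mathbb R_{\ge0}$ is \emph{log-concave} if
\[
f(x)f(x+s+t)\le f(x+s)f(x+t)\qquad\text{for all integers $x$ and $s,t\ge0$.}
\]
Equivalently, its support is an interval and $f(x)^2\ge f(x-1)f(x+1)$ for all $x$. A random variable is \emph{log-concave} if it has a log-concave density or a log-concave probability mass function (pmf) on $\ZZ$.

An integer-valued random variable $Y$ is \emph{bi-log-concave} if its cumulative distribution function (cdf) $\Pr(Y\le x)$ and its survival function $\Pr(Y\ge x)$ are both log-concave on $\ZZ$. It is standard that a log-concave pmf has both properties. The converse fails: the bimodal pmf $(\frac38,\frac28,\frac38)$ on $\{0,1,2\}$ is bi-log-concave.

Let $\mathcal W$ be the class of nondecreasing log-concave functions $\ZZ\to[0,1]$. It is closed under shifts and products. For a bounded $w\ge0$ with $\Exp w(U)>0$, let $U^w$ denote a variable with pmf proportional to $w(x)\Pr(U=x)$. The next lemma collects discrete forms of known facts about monotone hazard rates \citep{BMP,Cap,BS}. We include a proof in Appendix~\ref{app:transfer}.

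\begin{lemma}\label{lem:hazard}
Let $U$ be integer-valued with a log-concave survival function, and let $w\in\mathcal W$.
\begin{enumerate}[label=(\arabic*)]
\item If $\Exp w(U)>0$, then $U^w$ has a log-concave survival function, and $(U+s)^w$ stochastically dominates $U^w$ for every integer $s\ge0$.
\item The function $s\mapsto\Exp w(U+s)$ is log-concave on $\ZZ$.
\end{enumerate}
Moreover, sums of independent bi-log-concave variables are bi-log-concave.
\end{lemma}

\section{Model}\label{sec:model}

\paragraph{Lottery Items}
There are $n\ge2$ agents and $m\ge1$ items. Agent $i$ has a random utility $u_i(j)\ge0$ for item $j$. Its distribution $\mathcal D_j$ has finite mean and is the same for all agents. The $nm$ utilities are mutually independent, and $u_i(B)=\sum_{j\in B}u_i(j)$. An \emph{allocation} is a partition $A=(A_1,\ldots,A_n)$ of the items. It is \emph{ex-ante EF} if $\Exp u_i(A_i)\ge\Exp u_i(A_{i'})$ for all $i,i'$. Its \emph{ex-post EF probability} is the probability that $u_i(A_i)\ge u_i(A_{i'})$ for all $i,i'$.

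For a vector $V=(V_1,\ldots,V_n)$ of independent random variables, put
\[
q_i=\Pr\bigl(V_i=\max\nolimits_j V_j\bigr),\qquad \Phi(V)=\prod_{i=1}^n q_i .
\]
If each $V_i$ is distributed as $u_1(A_i)$, then $\Phi(V)$ is the ex-post EF probability of $A$, by independence across agents.

\paragraph{Generators and Weights}
A \emph{generator} is a distribution $\mu$ on $[0,\infty)$ with finite positive mean. In a \emph{$\mu$-instance}, $\mathcal D_j=\mu^{*k_j}$ for positive integers $k_j$. The \emph{weight} of the bundle $A_i$ is $a_i=\sum_{j\in A_i}k_j$. An allocation is ex-ante EF exactly when its weight vector is $\bk=(k,\ldots,k)$, where $nk=\sum_jk_j\ge m$. In the instance with $nk$ items of distribution $\mu$, every $a\in\ZZ_{\ge0}^n$ with sum $nk$ is the weight vector of an allocation.

We write $\Prob_a$, $\Exp_a$, $q_i(a)$ and $\Phi(a)$ when $V_i\sim\mu^{*a_i}$. Let $Z=Z(V)$ be the number of maximal coordinates of $V$, and let $T(a)=\Exp_aZ=\sum_iq_i(a)$. By symmetry,
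\begin{equation}\label{eq:balanced}
\Phi(\bk)=\bigl(T(\bk)/n\bigr)^n\ge n^{-n}.
\end{equation}

\section{Maximizing Ex-Post Fairness with Ex-Ante Solutions}\label{sec:opt}

\subsection{Arbitrary Generators}\label{sec:every}

\begin{theorem}\label{thm:every}
For every generator $\mu$ and every $n\ge2$, there is $k_0=k_0(\mu,n)$ such that
\[
\Phi(a)<\Phi(\bk)\qquad\text{for all integers $k\ge k_0$ and all $a\in\ZZ_{\ge0}^n\setminus\{\bk\}$ with $\textstyle\sum_ia_i=nk$.}
\]
Hence, if a $\mu$-instance with at least $nk_0$ items has an ex-ante EF allocation, then an allocation maximizes the ex-post EF probability if and only if it is ex-ante EF.
\end{theorem}

Unequal weights have two effects. They make the $q_i$ unequal, which lowers their product, and they may make ties more likely, which raises their sum. We bound both effects in terms of the probability of a near-tie.

Rescale so that $\mu$ has mean $1$. For $a$ as in the theorem, put
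\[
\ell=\min_ia_i,\qquad D=\max_ia_i-\ell\ge1,\qquad \rho=\max_iq_i(a)-\min_iq_i(a).
\]
Let $\gap(v)$ be the difference between the two largest coordinates of $v\in\mathbb R^n$, which is $0$ if they tie. Let $\gamma_\ell(r)$ be the probability that $n$ independent draws from $\mu^{*\ell}$ have gap at most $r$. Throughout the proof, $c$ and $C$ are positive constants that depend only on $\mu$ and $n$ and may change from line to line.

We need three lemmas, which are proved in Appendices~\ref{app:near} and~\ref{app:gain}. For $n=2$, a sharp form of the first is due to \citet{AY}.

\begin{lemma}\label{lem:scaling}
If $0<r\le R$, then $\gamma_\ell(R)\le n^4(R/r)\,\gamma_\ell(r)$.
\end{lemma}

\begin{lemma}\label{lem:loss}
We have $\rho\ge c\,\gamma_\ell(D)$.
\end{lemma}

\begin{lemma}\label{lem:gain}
Suppose that $\mu$ is not a point mass. If $k$ is sufficiently large and $D\le k/2$, then
\[
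T(a)-T(\bk)\le C\,\frac Dk\Bigl(\gamma_\ell(D)+\frac Dk\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
If $\mu$ is a point mass, then $\Phi(a)=0$ and $\Phi(\bk)=1$. Assume it is not, and let $S_b$ be the sum of the first $b$ terms of an i.i.d.\ sequence drawn from $\mu$. By the strong law of large numbers, $\max_{b\le nk}|S_b-b|/k\to0$ almost surely. Hence there are positive $\epsilon_k\to0$ with
\[
\eta_k:=\max_{b\le nk}\Pr\bigl(|S_b-b|>\epsilon_kk/2\bigr)\to0 .
\]
Let $k$ be large. If $D>\epsilon_kk$, then the lightest bundle is maximal with probability at most $2\eta_k$. Thus $\Phi(a)\le2\eta_k<n^{-n}\le\Phi(\bk)$.

Now let $D\le\epsilon_kk$. Since $\gamma_\ell(\epsilon_kk)\ge1-n\eta_k\ge\frac12$, Lemma~\ref{lem:scaling} gives $D/k\le2n^4\epsilon_k\gamma_\ell(D)$. By Lemmas~\ref{lem:loss} and~\ref{lem:gain}, we have $\rho>0$ and
\[
T(a)-T(\bk)\le C\epsilon_k\,\gamma_\ell(D)^2\le C\epsilon_k\,\rho^2 .
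\]
If $q$ and $q'$ are the largest and smallest of the $q_i(a)$, then $qq'\le(\frac{q+q'}2)^2(1-\frac{\rho^2}4)$. Replacing both by their average and applying AM--GM gives $\Phi(a)\le(T(a)/n)^n(1-\rho^2/4)$. By \eqref{eq:balanced} and $T(\bk)\ge1$, we conclude that
\[
\frac{\Phi(a)}{\Phi(\bk)}\le\exp\Bigl(Cn\epsilon_k\rho^2-\frac{\rho^2}4\Bigr)<1 .\qedhere
\]
\end{proof}

One would like a threshold that depends only on $n$ or only on $\mu$. Neither exists. The first part below extends the three-agent example of \citet{IO}, and the second uses a different construction. Both are proved in Appendix~\ref{app:counter}.

\begin{proposition}\label{prop:threshold}
In the following statements, $a$ ranges over $\ZZ_{\ge0}^n$ with $\sum_ia_i=nk$.
\begin{enumerate}[label=(\arabic*)]
\item For every $n\ge3$ and every sufficiently large $k$, some generator satisfies $\Phi(\bk)<\max_a\Phi(a)$.
\item There is a single integer-valued generator such that, for every $k\ge3$, some $n\ge k$ satisfies
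\begin{equation}\label{eq:bad}
\Phi(\bk)\le n^{-(1-2/k)n}\max_a\Phi(a).
\end{equation}
For each fixed $k\ge3$ and infinitely many $n$, some three-valued generator also satisfies \eqref{eq:bad}.
\end{enumerate}
\end{proposition}

By \eqref{eq:balanced}, an ex-ante EF allocation of a $\mu$-instance is always an $n^{-n}$-approximation. Part~(2) shows that $n^{-n}$ cannot be replaced by $n^{-(1-\epsilon)n}$ for any $\epsilon>0$.

\subsection{Bi-Log-Concave Generators}\label{sec:bilog}

We next enlarge the class of generators that need no threshold.

\begin{theorem}\label{thm:bilog}
Let the generator $\mu$ be the distribution of $\theta+hY$, where $\theta\ge0$ and $h>0$ are real and $Y\ge0$ is bi-log-concave. Then, in every $\mu$-instance with any number of agents, every ex-ante EF allocation maximizes the ex-post EF probability. In particular, this holds for every two-valued generator.
\end{theorem}

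The proof rests on the following transfer inequality, proved in Appendix~\ref{app:transfer}. It places no shape restriction on the amounts transferred.

\begin{lemma}\label{lem:transfer}
Let $U,V_3,\ldots,V_n$ be bi-log-concave, and let $R,R'$ be nonnegative and integer-valued. With each occurrence of a variable denoting an independent copy,
\[
\Phi(U,\;U+R+R',\;V_3,\ldots,V_n)\le\Phi(U+R,\;U+R',\;V_3,\ldots,V_n).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bilog}]
Rescale so that $h=1$. Let $Y_b$ denote a sum of $b$ independent copies of $Y$, which is bi-log-concave by Lemma~\ref{lem:hazard}. For an integer vector $s$, put $\Psi(a,s)=\Phi(Y_{a_1}+s_1,\ldots,Y_{a_n}+s_n)$.

Take weights $a_1\le\cdots\le a_n$ with sum $nk$, and let $s_i=\lfloor a_i\theta\rfloor$. The $i$th bundle has value $Y_{a_i}+a_i\theta$. A maximal coordinate stays maximal when all coordinates are rounded down, so $\Phi(a)\le\Psi(a,s)$.

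We now balance $a$ while keeping the nondecreasing vector $s$ fixed. If $a\ne\bk$, let $i$ be the last index of minimum weight and $j$ the first index of maximum weight. Then $a_j-a_i\ge2$ and $s_j\ge s_i$. Apply Lemma~\ref{lem:transfer} with
\[
U=Y_{a_i}+s_i,\qquad R=Y,\qquad R'=Y_{a_j-a_i-1}+s_j-s_i .
\]
It shows that moving one unit from $a_j$ to $a_i$ does not decrease $\Psi$. The move keeps $a$ sorted and decreases $\sum_ia_i^2$. Repeating it yields $\Psi(a,s)\le\Psi(\bk,s)$.

It remains to remove the shifts. Let $F$ be the cdf of $Y_k$ and let $\omega(t)=\Exp[F(Y_k+t)^{n-1}]$. Lemma~\ref{lem:hazard}(2) gives $\omega(t)\omega(-t)\le\omega(0)^2$. By H\"older's inequality,
\[
\Psi(\bk,s)=\prod_i\Exp\prod_{j\ne i}F(Y_k+s_i-s_j)\le\prod_i\prod_{j\ne i}\omega(s_i-s_j)^{1/(n-1)}\le\omega(0)^n=\Phi(\bk).
\]
Two-valued generators are the case where $Y$ is Bernoulli.
\end{proof}

By Proposition~\ref{prop:threshold}, the last assertion does not extend to three values. One might also suspect that log-concave generators behave well because they are single-peaked. The next result, proved in Appendix~\ref{app:counter}, rules this out. It also shows that the condition on the survival function cannot be dropped.

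\begin{proposition}\label{prop:unimodal}
There is a generator $\mu$ with a nonincreasing pmf on $\ZZ_{\ge0}$, and hence a log-concave cdf, such that in some $\mu$-instance ex-ante EF allocations exist but do not maximize the ex-post EF probability.
\end{proposition}

\section{Tight Approximation of Ex-Post Fairness}\label{sec:approx}

We now allow the distributions $\mathcal D_j$ to be unrelated. \citet{IO} bound each $q_i$ separately, using Chebyshev's association inequality and Gr\"unbaum's inequality. The latter states that $\Pr(X\ge\Exp X)\ge1/e$ whenever $X$ has a log-concave density \citep[see][]{LV}. Their ratio is tight for two agents. Applying the same two tools to groups of agents gives the exact ratio for all $n$.

\begin{theorem}\label{thm:approx}
Suppose that the $\mathcal D_j$ are non-atomic, and either all log-concave ($\beta=1/e$) or all symmetric ($\beta=1/2$). Then every ex-ante EF allocation has ex-post EF probability at least $(1-\beta)^{n-1}\beta^{\binom n2}$, and it attains at least the fraction
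\[
n^n(1-\beta)^{n-1}\beta^{\binom n2}
\]
of the optimal ex-post EF probability. In each case, both bounds are tight for every $n$.
\end{theorem}

\begin{proof}
By non-atomicity, every allocation has $\sum_iq_i=1$, so the optimum is at most $n^{-n}$. Consider an ex-ante EF allocation, labeled so that $q_1\ge\cdots\ge q_n$, and let $F_j$ be the cdf of $V_j$. For $j<n$, the difference $V_n-V_j$ has mean zero and is log-concave or symmetric, so $\Pr(V_n\ge V_j)\ge\beta$. Let $0\le r<n$. If $V_n\ge V_j$ for all $j\le r$, then some bundle with index above $r$ is maximal. Nondecreasing functions of $V_n$ are positively correlated, so
\[
q_{r+1}+\cdots+q_n\ge\Exp\prod_{j\le r}F_j(V_n)\ge\prod_{j\le r}\Pr(V_n\ge V_j)\ge\beta^r .
\]
Thus $(q_i)$ is majorized by the nonincreasing probability vector
\[
w(\beta)=\bigl(1-\beta,\;(1-\beta)\beta,\;\ldots,\;(1-\beta)\beta^{n-2},\;\beta^{n-1}\bigr).
\]
The product is Schur-concave, so $\prod_iq_i\ge\prod_iw_i(\beta)=(1-\beta)^{n-1}\beta^{\binom n2}$. This proves both bounds.

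For tightness, take a non-atomic $Y$ in the relevant class with mean zero and $|Y|\le1$, and let $\beta'=\Pr(Y<0)$. A uniform variable gives $\beta'=1/2$. A truncated exponential variable, after reflection, centering and scaling, gives $\beta'$ arbitrarily close to $1/e$. For $i<n$, choose $c_i\in[-1,1]$ with $\Pr(Y+c_i>0)=1/(n-i+1)$, and put $c_n=0$.

For small $\epsilon>0$, create $n$ risky items with utilities $1+\epsilon^iY_i$, where the $Y_i$ are copies of $Y$. Let $\bar c=\frac1n\sum_i\epsilon^ic_i$. Divide $[0,n]$ into $n$ intervals in two ways, first with lengths $1$ and then with lengths $1+\epsilon^ic_i-\bar c$. For each piece of the common refinement, of length $z$, create an item that is uniform on $[z(1-\epsilon^{n+1}),z(1+\epsilon^{n+1})]$. Each division defines an allocation, in which agent $i$ receives risky item $i$ and the pieces of the $i$th interval. The bundle values are, respectively,
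\[
2+\epsilon^iY_i+O(\epsilon^{n+1})\qquad\text{and}\qquad 2-\bar c+\epsilon^i(Y_i+c_i)+O(\epsilon^{n+1}).
\]
The first allocation is ex-ante EF. Let $\epsilon\to0$. With probability tending to one, the maximal bundle is the first $i<n$ with $Y_i>0$ (respectively $Y_i+c_i>0$), or bundle $n$ if there is no such $i$. Hence $(q_i)$ tends to $w(\beta')$ in the first allocation and to $(1/n,\ldots,1/n)$ in the second.
\end{proof}

\section{Conclusion}

For every generator and every number of agents, ex-ante EF allocations are ex-post optimal except for finitely many total weights. For bi-log-concave generators there are no exceptions. We have not characterized all generators without exceptions, and our threshold $k_0$ is not explicit. Two concrete questions remain open. Is a log-concave survival function alone sufficient in Theorem~\ref{thm:bilog}? Can $k_0$ be chosen independently of $n$ when the generator has finite support?

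\begin{thebibliography}{99}
\small
\bibitem[Alon and Yuster(1995)]{AY} N.~Alon and R.~Yuster. The 123 theorem and its extensions. \emph{Journal of Combinatorial Theory, Series A}, 72, 1995.
\bibitem[Aziz et~al.(2024)]{Aziz} H.~Aziz, I.~Iliffe, B.~Li, A.~Ritossa, A.~Sun, and M.~Suzuki. Envy-free house allocation under uncertain preferences. In \emph{AAAI}, 2024.
\bibitem[Barlow et~al.(1963)]{BMP} R.~E. Barlow, A.~W. Marshall, and F.~Proschan. Properties of probability distributions with monotone hazard rate. \emph{Annals of Mathematical Statistics}, 34, 1963.
\bibitem[Bartoszewicz and Skolimowska(2006)]{BS} J.~Bartoszewicz and M.~Skolimowska. Preservation of classes of life distributions and stochastic orders under weighting. \emph{Statistics \& Probability Letters}, 76, 2006.
\bibitem[Cap\'era\`a(1988)]{Cap} P.~Cap\'era\`a. Tail ordering and asymptotic efficiency of rank tests. \emph{Annals of Statistics}, 16, 1988.
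\bibitem[Davis and McDonald(1995)]{DM} B.~Davis and D.~McDonald. An elementary proof of the local central limit theorem. \emph{Journal of Theoretical Probability}, 8, 1995.
\bibitem[Dickerson et~al.(2014)]{DGKPS} J.~P. Dickerson, J.~Goldman, J.~Karp, A.~D. Procaccia, and T.~Sandholm. The computational rise and fall of fairness. In \emph{AAAI}, 2014.
\bibitem[D\"umbgen et~al.(2017)]{DKW} L.~D\"umbgen, P.~Kolesnyk, and R.~A. Wilke. Bi-log-concave distribution functions. \emph{Journal of Statistical Planning and Inference}, 184, 2017.
\bibitem[Eisenberg et~al.(1993)]{ESS} B.~Eisenberg, G.~Stengle, and G.~Strang. The asymptotic probability of a tie for first place. \emph{Annals of Applied Probability}, 3, 1993.
\bibitem[Igarashi and Oh(2026)]{IO} A.~Igarashi and Y.~Oh. Fair division of lotteries. arXiv:2610.34906, 2026.
\bibitem[Lov\'asz and Vempala(2007)]{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures \& Algorithms}, 30, 2007.
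\bibitem[Lumet et~al.(2012)]{LBL} C.~Lumet, S.~Bouveret, and M.~Lema\^itre. Fair division of indivisible goods under risk. In \emph{ECAI}, 2012.
\bibitem[Peters et~al.(2022)]{PPZ} D.~Peters, A.~D. Procaccia, and D.~Zhu. Robust rent division. In \emph{NeurIPS}, 2022.
\end{thebibliography}

\appendix
\section{Appendix: Deferred Proofs}

\subsection{Proofs of Lemmas~\ref{lem:scaling} and~\ref{lem:loss}}\label{app:near}

\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
Let $V_1,\ldots,V_n$ be independent draws from $\mu^{*\ell}$. For $j\in\ZZ$, let $I_j=((j-1)r,jr]$, $F_j=\Pr(V_1\le jr)$, and $p_j=F_j-F_{j-1}$. Define
\[
g(r)=\sum_jp_j^2F_j^{n-2},\qquad h(r)=\sum_j\bigl(F_j^{n/2}-F_{j-1}^{n/2}\bigr)^2 .
\]
Since $p_jF_j^{n/2-1}\le F_j^{n/2}-F_{j-1}^{n/2}\le\frac n2p_jF_j^{n/2-1}$, we have $g\le h\le n^2g/4$.

The number $g(r)$ is the probability that $V_1$ and $V_2$ lie in the same $I_j$ and no coordinate exceeds $jr$. Hence $g(r)\le\gamma_\ell(r)$. Conversely, if $\gap(V)\le r$ and the second largest coordinate lies in $I_j$, then the largest lies in $I_j\cup I_{j+1}$. Using $2p_jp_{j+1}\le p_j^2+p_{j+1}^2$ and $F_j\le F_{j+1}$, we get
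\[
\gamma_\ell(r)\le n^2\sum_jp_j(p_j+p_{j+1})F_j^{n-2}\le2n^2g(r).
\]
These bounds hold for every $r>0$. For the integer $L=\lceil R/r\rceil\le2R/r$, the Cauchy--Schwarz inequality gives $h(Lr)\le Lh(r)$. Therefore
\[
\gamma_\ell(R)\le\gamma_\ell(Lr)\le2n^2h(Lr)\le2n^2Lh(r)\le\tfrac12n^4L\,\gamma_\ell(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Relabel so that $a_1=\ell+D$ and $a_2=\ell$. Write $V_i=U_i+R_i$, where $U_i\sim\mu^{*\ell}$ and $R_i\sim\mu^{*(a_i-\ell)}$ are all independent. Let $M=\max_{i\ge3}V_i$, with $M=-\infty$ if $n=2$. Exchanging $U_1$ and $U_2$ in the definition of $q_2$, we have $q_1=\Pr(E_1)$ and $q_2=\Pr(E_2)$ for
\[
E_1=\{U_1+R_1\ge\max(U_2,M)\}\supseteq E_2=\{U_1\ge\max(U_2+R_1,M)\}.
\]
The set $E_1\setminus E_2$ contains the intersection of the independent events
\[
\{U_1+D/2\ge U_2\ge U_1\ge\max\nolimits_{i\ge3}U_i\}\qquad\text{and}\qquad\{R_1=\max\nolimits_iR_i\ge D/2\}.
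\]
By symmetry and Lemma~\ref{lem:scaling}, the first has probability at least $\gamma_\ell(D/2)/n^2\ge c\gamma_\ell(D)$. The probability of the second can only decrease if each $R_i$ with $i\ge2$ is replaced by an independent copy of $R_1$. By symmetry, it is therefore at least $\Pr(R_1\ge D/2)/n$. Finally, $\Pr(R_1\ge D/2)$ is positive for each $D\ge1$ and tends to $1$ as $D\to\infty$, so it is at least $c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gain}}\label{app:gain}

Put $\Delta=\frac Dk(\gamma_\ell(D)+\frac Dk)$. We must show that $T(a)-T(\bk)\le C\Delta$. Note that $\Delta\ge k^{-2}$, that $|a_i-k|\le D\le k/2$, and that
\begin{equation}\label{eq:crude}
T(a)-T(\bk)\le T(a)-1\le n\,\Prob_a(Z\ge2).
\end{equation}
We call a quantity \emph{negligible}, and write $\mathrm{negl}$, if it is $O(k^{-p})$ for every fixed $p$, uniformly in $a$.

Suppose that $\mu$ has at most one atom. Then its atomic part has mass $p<1$, and the atomic part of $\mu^{*b}$ has mass $p^b$. Two bundles tie with probability at most $p^{k/2}$, and \eqref{eq:crude} suffices. From now on, $\mu$ has at least two atoms.

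\paragraph{Step 1: Separating finitely many atoms.}
Consider the finitely supported integer vectors $(v_x)$, indexed by the atoms $x$ of $\mu$, that satisfy $\sum_xv_xx=0$. Their coordinate sums form a subgroup $g\ZZ$ of $\ZZ$, where $g\ge0$. Every atom of $\mu^{*b}$ is a sum of $b$ atoms of $\mu$, and independent variables can tie with positive probability only at a common atom. Hence
\begin{equation}\label{eq:period}
\Prob_a(V_i=V_{i'})=0\qquad\text{unless } a_i-a_{i'}\in g\ZZ .
\end{equation}
Fix atoms $x_1<\cdots<x_J$ with $J\ge2$, and a vector $v\in\ZZ^J$ with $\sum_jv_j=g$ and $\langle v,x\rangle=0$. Write
\[
\mu=\alpha_0\nu+\sum_{j=1}^J\alpha_j\delta_{x_j},\qquad \alpha_j=\tfrac12\mu(\{x_j\})\quad(j\in[J]).
\]
Here $\alpha_0\ge\frac12$, and $\nu$ is a distribution on $[0,\infty)$ with mean at most $2$. This is a variant of the Bernoulli-part decomposition used for local limit theorems \citep[see][]{DM}.

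Let $W_i(b)=Y_{i1}+\cdots+Y_{ib}$ be independent random walks with step distribution $\nu$. Independently, let $N_i=(N_{i0},\ldots,N_{iJ})$ be independent multinomial vectors with $a_i$ trials and probabilities $\alpha=(\alpha_0,\ldots,\alpha_J)$. Under $\Prob_a$, we may take
\begin{equation}\label{eq:rep}
V_i=W_i(N_{i0})+\sum_{j=1}^Jx_jN_{ij}.
\end{equation}
The multinomial pmf is $\pi(y)=(\sum_jy_j)!\,\prod_j\alpha_j^{y_j}/y_j!$. If $\sum_jy_j=b\in[k/2,3k/2]$ and $\|y-b\alpha\|_\infty\le\sqrt k\log k$, then Stirling's formula and Pinsker's inequality give
\begin{equation}\label{eq:local}
\pi(y)\le Ck^{-J/2}\exp\bigl(-c\|y-b\alpha\|_\infty^2/k\bigr).
\end{equation}
Let $\xi$ be the least positive integer $t$ such that every $N_{ij}$ is within $t\sqrt k$ of its mean. By Hoeffding's inequality, the event $\mathcal G=\{\xi\le\log k\}$ fails with negligible probability.

Condition on everything except how $N_{i1}+N_{i2}$ splits into its two terms. Outside a negligible event, this split is binomial with at least $ck$ trials, and different splits give different values of $V_i$. Thus $\Prob_a(Z\ge2)\le Ck^{-1/2}$. If $D\ge k^{3/4}$, then $k^{-1/2}\le\Delta$ and \eqref{eq:crude} suffices. From now on, $D\le k^{3/4}$.

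\paragraph{Step 2: Near-ties of the walks.}
Fix a constant $C_1$. Let $D+\sqrt k\le s\le k^{4/5}$, and let $b\in\ZZ^n$ satisfy $|b_i-\alpha_0k|\le s$ for all $i$. Writing $W(b)=(W_i(b_i))_{i}$, we claim that, uniformly in $s$ and $b$,
\begin{equation}\label{eq:compare}
\Pr\bigl(\gap(W(b))\le C_1s\bigr)\le C\gamma_\ell(s)+\mathrm{negl}.
\end{equation}

Define $V'$ by \eqref{eq:rep}, using the same walks and fresh counts $N'$ with $\ell$ trials in each row. Its coordinates are independent draws from $\mu^{*\ell}$. With probability at least $\frac12$, all $N'_{ij}$ are within $C\sqrt k$ of $\ell\alpha_j$. Fix such an $N'$. Then $|N'_{i0}-b_i|\le s'$ for all $i$, where $s'$ is a constant multiple of $s$.

Put $y=10s'$ and $\hat Y_{il}=\min(Y_{il},y)$, and let $H_i$ be the event $\sum_{l\le b_i}\hat Y_{il}\le5b_i$. Since $e^z\le1+2z$ on $[0,1]$, we have $\Exp e^{\hat Y_{il}/y}\le e^{4/y}$. Hence $H_i$ fails with probability at most $e^{-b_i/y}$. This is negligible, because $b_i\ge k/4$ and $y=O(k^{4/5})$.

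Let $\mathcal F$ be the $\sigma$-field generated by the $n$ unordered multisets $\{Y_{il}:l\le b_i\}$. It determines $W(b)$ and the events $H_i$. On $H_i$, we have $\Exp[\hat Y_{il}\mid\mathcal F]\le5$ for every $l$. This follows from exchangeability if $l\le b_i$, and from independence if $l>b_i$. Now $|W_i(N'_{i0})-W_i(b_i)|$ is a sum of at most $s'$ steps. If it is at least $y$, then so is the sum of the truncated steps. By Markov's inequality, on $H_i$ this has conditional probability at most $5s'/y=\frac12$.

The walks are conditionally independent given $\mathcal F$. So on $\bigcap_iH_i$, with conditional probability at least $2^{-n}$, the vector $V'-W(b)$ is within $Cs$ of a constant vector. In that case $\gap(V')\le\gap(W(b))+Cs$. Therefore
\[
\gamma_\ell(Cs)\ge2^{-n-1}\bigl(\Pr(\gap(W(b))\le C_1s)-\mathrm{negl}\bigr),
\]
and Lemma~\ref{lem:scaling} gives \eqref{eq:compare}.

\paragraph{Step 3: Exact ties.}
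We claim that, for $a'\in\{a,\bk\}$ and uniformly over positive integers $t\le\log k$,
\begin{equation}\label{eq:ties}
\Prob_{a'}(Z\ge2,\ \xi=t)\le Ce^{-ct^2}k^{-1/2}\,\gamma_\ell(D+\sqrt k)+\mathrm{negl}.
\end{equation}
Put $s=t(D+\sqrt k)\le k^{4/5}$ and fix $i\ne i'$. Every count array with $\xi=t$ has each entry in column $j$ within $s$ of $k\alpha_j$. By \eqref{eq:local}, its probability is at most $Ck^{-nJ/2}e^{-ct^2}$. Group these arrays into \emph{lines}, where two arrays are on the same line if they agree outside the entries $(i,1)$ and $(i,2)$. Since the row sums are fixed, there are at most $(3t\sqrt k)^{nJ-1}$ lines.

For a fixed array, $\{V_i=V_{i'}=\max_jV_j\}$ is an event about the walks. Along a line, the zeroth column $b$ and the variable $V_{i'}$ do not change, while $V_i$ is shifted by distinct multiples of $x_2-x_1$. The events belonging to one line are therefore disjoint. Each of them implies $\gap(W(b))\le Cs$, because $V-W(b)$ is within $Cs$ of a constant vector. By \eqref{eq:compare}, their probabilities add up to at most $C\gamma_\ell(s)+\mathrm{negl}$.

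Summing over lines and over pairs $i,i'$ bounds the left side of \eqref{eq:ties} by $Ct^{nJ}e^{-ct^2}k^{-1/2}\gamma_\ell(s)+\mathrm{negl}$. By Lemma~\ref{lem:scaling}, $\gamma_\ell(s)\le n^4t\,\gamma_\ell(D+\sqrt k)$. Decreasing $c$ absorbs the powers of $t$ and proves \eqref{eq:ties}.

If $D\ge\sqrt k$, summing \eqref{eq:ties} over $t$ gives $\Prob_a(Z\ge2)\le Ck^{-1/2}\gamma_\ell(2D)+\mathrm{negl}\le C\Delta$, and \eqref{eq:crude} suffices. From now on, $D\le\sqrt k$. Then $\gamma_\ell(D+\sqrt k)\le C(\sqrt k/D)\gamma_\ell(D)$ by Lemma~\ref{lem:scaling}. For each fixed constant $C_2$, the bound \eqref{eq:ties} thus yields
\begin{equation}\label{eq:moment}
\frac{D^2}k\,\Exp_{\bk}\bigl[(Z-1)e^{C_2\xi};\mathcal G\bigr]=O(\Delta).
\end{equation}

\paragraph{Step 4: Changing the weights.}
Let $u=(u_1,\ldots,u_n)$, where each $u_i\in\ZZ^J$ has entries of size $O(D)$. We will add $u_i$ to the counts $N_{i1},\ldots,N_{iJ}$, leaving $N_{i0}$ unchanged. Define
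\[
a^u_i=k+\sum_{j=1}^Ju_{ij},\qquad z^u_i=\langle u_i,x\rangle,\qquad L_u=\prod_{i=1}^n\frac{\pi(N_i+u_i)}{\pi(N_i)} .
\]
For every measurable $f:\mathbb R^n\to[0,n]$, the substitution $N\mapsto N+u$ in \eqref{eq:rep} gives
\begin{equation}\label{eq:change}
\Exp_{a^u}f(V)=\Exp_{\bk}\bigl[f(V+z^u)L_u;\mathcal G\bigr]+\mathrm{negl}.
\end{equation}
Indeed, the arrays omitted on the right have negligible probability under $\Prob_{a^u}$, by Hoeffding's inequality and $D\le\sqrt k$.

For integers $y>0$ and $|d|\le y/2$, we have $\log((y+d)!/y!)=d\log y+O(d^2/y)$. So under $\Prob_{\bk}$, on $\mathcal G$,
\[
\log L_u=\sum_i\langle u_i,\sigma_i\rangle+O(D^2/k),\qquad\text{where }\sigma_{ij}=\log\frac{k\alpha_j}{N_{ij}}=O(\xi/\sqrt k).
\]
In particular, $|\log L_u|\le C\xi D/\sqrt k\le C\xi$. Taylor's theorem then gives
\begin{equation}\label{eq:taylor}
\Bigl|L_u-1-\sum_i\langle u_i,\sigma_i\rangle\Bigr|+(L_u-1)^2\le C\,\frac{D^2}k\,e^{C\xi}.
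\end{equation}
By \eqref{eq:moment}, second-order terms cost only $O(\Delta)$. It remains to handle the first-order term. Partition $[n]$ into \emph{classes} according to the coset $a_i+g\ZZ$, and let $e_1,e_2$ be the first two unit vectors of $\ZZ^J$.

\paragraph{Step 5: One class.}
Here $g\ne0$, because $a$ is not constant. By symmetry, the vector $\lambda=\Exp_{\bk}[(Z-1)\sigma_i;\mathcal G]$ does not depend on $i$. If all coordinates of $z^u$ are equal, then $Z(V+z^u)=Z(V)$. For such $u$, we apply \eqref{eq:change} to $f=Z-1$ and use \eqref{eq:moment} and \eqref{eq:taylor} to obtain
\begin{equation}\label{eq:linear}
T(a^u)-T(\bk)=\Bigl\langle\sum_iu_i,\lambda\Bigr\rangle+O(\Delta).
\end{equation}
First take $u_i=(a_1-k)e_1+\frac{a_i-a_1}g\,v$. Then $a^u=a$ and $z^u$ is constant, so $T(a)-T(\bk)=\langle w,\lambda\rangle+O(\Delta)$ with $w=\sum_iu_i$. The entries of $w$ are $O(D)$ and sum to $\sum_i(a_i-k)=0$. Next take $u=(w,\ldots,w)$. Now $a^u=\bk$ and $z^u$ is again constant, so \eqref{eq:linear} reads $0=n\langle w,\lambda\rangle+O(\Delta)$. Together, these give $T(a)-T(\bk)=O(\Delta)$.

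\paragraph{Step 6: Several classes.}
For a class $I$, let $Z_I$ be the number of $i\in I$ with $V_i=\max_{j\in[n]}V_j$. By \eqref{eq:period}, we have $Z-1=\sum_I(Z_I-1)_+$ almost surely under $\Prob_a$. Fix a class $I$ and some $i_0\in I$, and take
\[
u_i=\begin{cases}
(a_{i_0}-k)e_1+\frac{a_i-a_{i_0}}g\,v & \text{if } i\in I,\\[1mm]
(a_i-k)e_1+\bigl\lceil\frac{x_1}{x_2-x_1}\bigr\rceil D\,(e_2-e_1) & \text{if } i\notin I,
\end{cases}
\]
omitting the term in $v$ if $g=0$. Then $a^u=a$. Moreover, $z^u$ is constant on $I$ and at least as large outside $I$, so $Z_I(V+z^u)\le Z_I(V)$. We use $L_u\le1+n^{-2}+n^2(L_u-1)^2$ together with \eqref{eq:moment}--\eqref{eq:taylor}, and then sum over the classes. This gives
\[
T(a)-1\le(1+n^{-2})\,\Exp_{\bk}\sum_I(Z_I-1)_++O(\Delta).
\]
Choose $i$ and $i'$ in different classes, and let $E$ be the event that both are maximal. Then $\sum_I(Z_I-1)_+\le Z-1-\mathbf 1_E$. By symmetry,
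\[
\Prob_{\bk}(E)=\frac{\Exp_{\bk}[Z(Z-1)]}{n(n-1)}\ge n^{-2}\,(T(\bk)-1).
\]
Hence $T(a)-1\le(1-n^{-4})(T(\bk)-1)+O(\Delta)$, which completes the proof. \qed

\subsection{Proofs of Lemmas~\ref{lem:hazard} and~\ref{lem:transfer}}\label{app:transfer}

\begin{proof}[Proof of Lemma~\ref{lem:hazard}]
Let $h(x)=\Pr(U=x\mid U\ge x)$ be the hazard rate, and let $R_x$ be distributed as $U-x$ given $U\ge x$. If $\Pr(U\ge x)=0$, put $h(x)=1$ and $R_x=0$. We have $\Pr(U\ge x)=\prod_{y<x}(1-h(y))$, and this function is log-concave exactly when $h$ is nondecreasing. Consequently, $R_x$ is stochastically nonincreasing in $x$.

The hazard rate of $(U+s)^w$ at $x$ is $0$ if $w(x)=0$. Otherwise, it equals
\[
\frac{h(x-s)}{\Exp[w(x+R_{x-s})/w(x)]}.
\]
The ratio $w(x+r)/w(x)$ is nondecreasing in $r\ge0$ and nonincreasing in $x$. So this hazard rate is nondecreasing in $x$ and nonincreasing in $s$, which proves (1).

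For (2), put $\omega(s)=\Exp w(U+s)$. Since we may shift $U$, it suffices to show $\omega(0)\omega(s+t)\le\omega(s)\omega(t)$ for $s,t\ge0$, and we may assume $\omega(0)>0$. Let $\tilde w(x)=w(x+t)$ and $\varphi=w/\tilde w$, with $0/0=0$. Then $\varphi$ is nondecreasing, so (1) gives
\[
\frac{\omega(0)}{\omega(t)}=\Exp\varphi(U^{\tilde w})\le\Exp\varphi\bigl((U+s)^{\tilde w}\bigr)=\frac{\omega(s)}{\omega(s+t)} .
\]

Finally, let $U$ and $U'$ be independent and bi-log-concave. Then $\Pr(U+U'\ge x)=\Exp w(U-x)$ for the function $w(y)=\Pr(U'\ge-y)$ in $\mathcal W$. This is log-concave in $x$ by (2). The same argument for $-U$ and $-U'$ handles the cdf.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $F$ be the cdf of $U$. Average the inequality $F(x)F(x-r-r')\le F(x-r)F(x-r')$ over $r\sim R$ and $r'\sim R'$. It follows that the transfer does not decrease the product of the cdfs of the first two coordinates. Hence it does not decrease $q_i$ for any $i\ge3$.

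It remains to compare $q_1q_2$. Let $G\in\mathcal W$ be the product of the cdfs of $V_3,\ldots,V_n$, and let
\[
B(s,t)=\Exp[F(U+s-t)\,G(U+s)].
\]
This is the probability that the first coordinate of $(U+s,U+t,V_3,\ldots,V_n)$ is maximal, where the two copies of $U$ are independent. It suffices to show that, for all integers $s,s',t,t'\ge0$,
\begin{equation}\label{eq:four}
B(s+s',0)\,B(0,t+t')\le B(s,t')\,B(s',t).
\end{equation}
Indeed, averaging over independent $s,t\sim R$ and $s',t'\sim R'$ turns the two sides into the values of $q_1q_2$ before and after the transfer.

If $B(0,0)=0$, then $B(0,t+t')=0$ and \eqref{eq:four} holds. Otherwise, we have
\begin{align*}
B(0,0)\,B(s+s',0)&\le B(s,0)\,B(s',0),\\
B(0,0)\,B(0,t+t')&\le B(0,t)\,B(0,t'),\\
B(s,0)\,B(0,t)&\le B(0,0)\,B(s,t).
\end{align*}
The first inequality is Lemma~\ref{lem:hazard}(2) with $w=FG$. The second follows from $B(0,t)=\Exp G(U)\cdot\Exp F(U^G-t)$ and both parts of that lemma. For the third, the function $\varphi(x)=F(x-t)/F(x)$, with $0/0=0$, is nondecreasing, and $B(s,t)/B(s,0)=\Exp\varphi((U+s)^{FG})$. So Lemma~\ref{lem:hazard}(1) applies. Multiplying the first two inequalities, and applying the third to the pairs $(s,t')$ and $(s',t)$, gives \eqref{eq:four}.
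\end{proof}

\subsection{Counterexamples}\label{app:counter}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}(1)]
We use a three-component mixture like that of \citet{IO}. For a constant $\Lambda>0$, let
\[
\mu=\Bigl(1-\frac{2+\Lambda}k\Bigr)\delta_1+\frac2k\Unif\Bigl[1,1+\frac1k\Bigr]+\frac\Lambda k\Unif[k^2,2k^2].
\]
Call draws from the last two components \emph{low} and \emph{high}. We compare $\bk$ with $a=(k+1,\ldots,k+1,k-n+1)$ as $k\to\infty$. In both cases, the numbers of low and high draws in a bundle converge to independent Poisson variables with means $2$ and $\Lambda$. The sums of the high draws, divided by $k^2$, converge to i.i.d.\ variables whose only atom is $0$. The other draws contribute only $O(k)$. Hence the probability that some high draw occurs and bundle $i$ is maximal tends to $(1-\delta)/n$, where $\delta=e^{-n\Lambda}$.

Given that no high draw occurs, a bundle of weight $b$ has value $b$ with probability tending to $e^{-2}$. Otherwise, it has a non-atomic value in $(b,b+2)$. In particular, the last bundle of $a$ is then never maximal. The conditional expectation of $Z$ therefore tends to
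\[
\tau=1+(n-1)e^{-2n}\quad\text{for }\bk,\qquad \tau'=1+(n-2)e^{-2(n-1)}\quad\text{for }a.
\]
We have $\tau'>\tau$, because $n\ge3$. By symmetry,
\begin{align*}
\Phi(\bk)&\to\Bigl(\frac{1-\delta}n+\frac{\delta\tau}n\Bigr)^n=n^{-n}\bigl(1+n\delta(\tau-1)+O(\delta^2)\bigr),\\
\Phi(a)&\to\frac{1-\delta}n\Bigl(\frac{1-\delta}n+\frac{\delta\tau'}{n-1}\Bigr)^{n-1}=n^{-n}\bigl(1+n\delta(\tau'-1)+O(\delta^2)\bigr).
\end{align*}
For large $\Lambda$, the second limit exceeds the first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}(2)]
Fix $k\ge3$, and let $n$ be a multiple of $k-1$ that is sufficiently large in terms of $k$. Put $\epsilon=(\log n)^{-2}$ and $\eta=(\log n)/n$. We claim that \eqref{eq:bad} holds for every generator that, for some $L>0$, has mass $\epsilon$ at $2L$, mass $\eta$ at $(2k+1)L$, mass at most $n^{-2}$ above $(2k+1)L$, and its remaining mass in $[0,L/k]$.

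Under $\bk$, a bundle with no draw of size at least $(2k+1)L$ loses to any bundle with such a draw. Hence
\[
q_i(\bk)\le k(\eta+n^{-2})+(1-\eta)^{k(n-1)}\le(k+2)\eta .
\]
Let $a$ give weight $2$ to $n/(k-1)$ agents and weight $k+1$ to the others. These weights sum to $nk$. A bundle can exceed $(2k+2)L$ only if it has a draw above $(2k+1)L$, or a draw equal to $(2k+1)L$ together with another in $\{2L,(2k+1)L\}$. The probability that some bundle does so is at most
\[
n\bigl((k+1)n^{-2}+(k+1)^2\eta(\epsilon+\eta)\bigr)\le\tfrac12 .
\]
By independence, $q_i(a)\ge\frac12\Pr(V_i\ge(2k+2)L)$. This is at least $\epsilon^{k+1}/2$ for weight $k+1$, and at least $\epsilon\eta/2$ for weight $2$. Therefore
\[
\frac{\Phi(\bk)}{\Phi(a)}\le\bigl(2(k+2)\epsilon^{-k-1}\bigr)^n\,\eta^{\,n(k-2)/(k-1)}\le n^{-(1-2/k)n}
\]
for large $n$, since $\frac{k-2}{k-1}>1-\frac2k$. This proves the claim. Taking the support to be $\{0,2,2k+1\}$ gives the three-valued generators.

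To obtain one generator for all $k$, let $L_3=1$ and $L_{k+1}=(k+1)(2k+1)L_k$. For each $k$, choose a number $n_k\ge k$ to which the claim applies, with parameters $\epsilon_k$ and $\eta_k$. Let these numbers grow so fast that
\[
(2k+1)L_k(\epsilon_k+\eta_k)\le2^{-k}\qquad\text{and}\qquad\sum_{j>k}(\epsilon_j+\eta_j)\le n_k^{-2}.
\]
For each $k\ge3$, place mass $\epsilon_k$ at $2L_k$ and mass $\eta_k$ at $(2k+1)L_k$, and place the remaining mass at $0$. This distribution has finite mean and satisfies the hypothesis of the claim for every pair $(k,n_k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unimodal}]
For large $k$, let $p=k^{-3}$, $n=k^2p^{-k}$, and $\eta=p^k/k^4$. The generator
\[
\mu=(1-p-\eta)\delta_0+p\,\delta_1+\eta\Unif\{2,\ldots,2k-1\}
\]
has a nonincreasing pmf. Take $nk$ items with distribution $\mu$. A bundle is maximal only if its value is at least $k$ or all other values are below $k$. Hence
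\[
q_i(\bk)\le p^k+k\eta+(1-p^k)^{n-1}\le2p^k .
\]
Let $a$ give weight $1$ to $n/k$ agents and weight $k+1$ to the others. The probability that some bundle exceeds $k$ is at most $n(p^{k+1}+(k+1)\eta)\le\frac12$. So $q_i(a)\ge\frac12\Pr(V_i\ge k)$. This is at least $kp^k/4$ for weight $k+1$, and at least $\eta/4$ for weight $1$. For large $k$, it follows that
\[
\frac{\Phi(a)}{\Phi(\bk)}\ge\Bigl(\frac{(k/8)^{k-1}}{8k^4}\Bigr)^{n/k}>1 .\qedhere
\]
\end{proof}

\end{document}
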